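\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}\newcommand{\fii}{\mathfrak{i}}
\newcommand{\fj}{\mathfrak{j}}\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}\newcommand{\ft}{\mathfrak{t}}
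\newcommand{\fu}{\mathfrak{u}}\newcommand{\fz}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{\textbf{Naturally reductive pseudo-Riemannian spaces of index two}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simply connected naturally reductive spaces of signature $(2,n-2)$ are classified for every $n$. They form four families, built from reductive Lie algebras by double extensions. For arbitrary index $\nu$, the transvection algebra is shown to be, up to a compact twist, an extension of a reductive algebra along an isotropic ideal of dimension $O(\nu^2)$, and this order is optimal. In dimension five, the structures of any signature are parametrized by symmetric spaces with a parallel $2$-form. A family of examples with full holonomy is studied in the last section.
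\end{abstract}

\section{Introduction}

A naturally reductive space carries a metric connection with parallel curvature and parallel skew-symmetric torsion. Symmetric spaces and Lie groups with bi-invariant metrics are the two extreme cases. In Riemannian signature these spaces were listed in dimension three by Tricerri and Vanhecke \cite{TV}, in dimensions four and five by Kowalski and Vanhecke \cite{KV4}, \cite{KV5}, and in dimension six by Agricola, Ferreira and Friedrich \cite{AFF}. Storm \cite{St} showed how to construct them in all dimensions.

Much less is known for indefinite metrics. Batat, Castrill\'on L\'opez and Rosado Mar\'{\i}a \cite[Theorems 9 and 10]{BCR} classified the signatures $(1,3)$ and $(2,2)$. Ernst and Galaev \cite{EG} extended the Lorentzian half of that result: they construct all Lorentzian spaces from Riemannian ones and list those of dimension five. Lorentzian $2$-step nilpotent groups are studied further in \cite{LRV}. In signature $(2,n-2)$, $n\geq5$, the two extreme cases are known, namely symmetric spaces (Cahen and Parker \cite{CP}, completed and corrected by Kath and Olbrich \cite{KO}) and bi-invariant metrics (Baum and Kath \cite{BK}). We know of no general classification, even for $n=5$.

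The purpose of this article is to treat signature $(2,n-2)$ for all $n$. Theorem \ref{main} constructs every such space from a reductive Lie algebra and a subalgebra, as happens in the Riemannian theory. Proposition \ref{simple} lists the possible simple factors of these initial data. For higher index we do not obtain a list. However, Theorem \ref{general} shows that the part of the construction with no Riemannian counterpart has size bounded in terms of the index alone. In dimension five, Theorem \ref{five} gives a parametrization without repetitions in every signature.

Instead of normal forms of curvature operators, as in \cite{BCR}, or holonomy representations, as in \cite{EG}, we use the invariant metric of the transvection algebra \cite{Ov}. Double extensions are due to Medina and Revoy \cite{MR}. The use of an isotropic ideal $\fii$ with $\fii^\perp/\fii$ completely reducible comes from the work of B\'erard-Bergery and of Kath and Olbrich on symmetric spaces (see \cite{KO}). The twist defined below is a variant of constructions in \cite{Ov}, \cite{St} and \cite{EG}. The main task here is to control the isotropy algebra when there is no involution.

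The article is organized as follows. Section 2 introduces the constructions and the basic facts on isotropic ideals. The results are stated in Section 3 and proved in Sections 4 to 7. In Section 8 we check that one of the new families contains indecomposable, non-symmetric spaces of arbitrarily large dimension.

\section{Preliminaries}

\subsection{Naturally reductive spaces}

Lie algebras are real and finite-dimensional. \emph{Reductive} means a direct sum of a semisimple and an abelian algebra; it does not refer to any embedding. A \emph{metric} on a Lie algebra is an invariant non-degenerate symmetric bilinear form $\langle\cdot,\cdot\rangle$. Isotropic means totally isotropic. For a space $W$ with a symmetric form, $\ind W$ is the number of negative squares, and $\nu(W)$ is the largest dimension of a subspace on which the form is $\leq0$. The two numbers agree when $W$ is non-degenerate.

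A \emph{pair} $(\fg,\fh)$ consists of a metric Lie algebra and a subalgebra. We write $\fm=\fh^\perp$. If $\fh$ is non-degenerate, the dimension and the index of the pair are those of $\fm$. If moreover $\fh$ contains no non-zero ideal of $\fg$, or equivalently $\fg=\fm+[\fm,\fm]$, the pair is \emph{effective}.

By Kostant's theorem, extended to indefinite metrics in \cite[Theorem 2.2]{Ov}, every simply connected naturally reductive space is of the form $G/H$, where $(\fg,\fh)$ is an effective pair and the metric is induced by that of $\fm$. Here $\fg$ is the transvection algebra, $G$ is simply connected and $H$ is connected. Conversely, a pair with $\fh$ non-degenerate defines a naturally reductive space $G/H$ if $H$ is closed, and a local one in any case.

We use the following standard facts (see \cite{Bo}). The ideal $[\fl,\rad\fl]=[\fl,\fl]\cap\rad\fl$ of a Lie algebra $\fl$ is nilpotent, has reductive quotient, and acts trivially on completely reducible modules. A completely reducible module remains so when restricted to an ideal. Finally, a minimal ideal $\fc$ of a metric Lie algebra $\fh$ is dual to $\fh/\fc^\perp$, which is one-dimensional or simple. Hence
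\begin{equation}\label{minimal}
\fc\text{ is a central line,}\qquad\text{or}\qquad \fc=[\fh,\fc]\text{ and }\dim\fc\geq3.
\end{equation}

\subsection{Extensions of pairs}

Let a Lie algebra $\fk$ act on a metric Lie algebra $\fb$ by skew derivations $\rho(x)$. Let $B$ be an invariant symmetric form on $\fk$, possibly degenerate. The \emph{double extension} $D_B(\fk,\fb)=\fk\oplus\fb\oplus\fk^*$ has $\fk$ as a subalgebra, acting on $\fb$ by $\rho$ and on $\fk^*$ by the coadjoint action. The remaining brackets are
\[
[u,v]=[u,v]_\fb+\mu(u,v),\qquad \mu(u,v)(x)=\langle\rho(x)u,v\rangle,\qquad [\fk^*,\fb+\fk^*]=0,
\]
for $u,v\in\fb$. Its metric is the sum of $B$, the metric of $\fb$ and the dual pairing.

We recall from \cite{MR} that if $\fj$ is an isotropic ideal of $\fg$ and $\fk$ is a subalgebra complementary to $\fj^\perp$, then
\begin{equation}\label{MR}
\fg=D_B(\fk,\fj^\perp/\fj).
\end{equation}
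Here $\fk^*=\fj$, the form $B$ is the restriction of the metric to $\fk$, and $\fj^\perp/\fj$ is identified with $(\fk+\fj)^\perp$.

We define four ways of producing a pair $(\fg,\fh)$ from a pair $(\fb,\ff)$.

\begin{description}
\item[Twist.] Let $\fk$ be reductive with $\rho(\fk)\ff=0$. Let $\tau\colon\ff\to\fk^*$ be linear, zero on $[\ff,\ff]$, and with values vanishing on $[\fk,\fk]$. Put
\[
\fg=D_B(\fk,\fb),\qquad \fh=\fk\oplus\{u+\tau u: u\in\ff\}.
\]
The twist is \emph{positive} if $\ff$ is non-degenerate, $\tau=0$ and $B$ is negative definite. In that case $\fk$ is compact and $\fm\cong\ff^\perp\oplus(\fk,-B)$, so the index is unchanged. We allow $\fk=0$.

\item[Wave extension.] Let $D$ be a skew derivation of $\fb$ with $\langle D\ff,\ff\rangle=0$. Put $\fg=D_0(\R D,\fb)$ and $\fh=\ff$. This adds a hyperbolic plane to $\ff^\perp$.

\item[Enlargement.] Let $D$ be a skew derivation of $\fb$ with $D\ff\subset\ff$. Put $\fg=D_0(\R D,\fb)$ and $\fh=\R D\oplus\ff\oplus\R D^*$. This leaves $\ff^\perp$ unchanged. Here and above, $\R D$ is an abstract line, which may act trivially.

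\item[Cotangent extension.] Let $\ff^\perp$ be positive definite, let $\fk$ be $\su(2)$ or $\fsl(2,\R)$, and put $\fg=D_B(\fk,\fb)$. Choose $0\neq A\in\fk$ and $w\in\fb$ such that $E=\rho(A)+\ad w$ preserves $\ff$. Let $\fc\subset\fk^*$ be either $0$ or, if $A$ is not nilpotent, the line of $A$-invariant covectors. Let $\tau\colon\ff\to\fk^*$ be a linear map with
\begin{equation}\label{tau}
\tau[u,v]\equiv\mu(u,v),\qquad \tau(Eu)\equiv A\cdot\tau u+\mu(w,u)\pmod{\fc}.
\end{equation}
These equations say that, for $\eta\in\fk^*$,
\[
\fh=\R(A+w+\eta)\oplus\{u+\tau u:u\in\ff\}\oplus\fc
\]
is a subalgebra. If $\fc=0$, we require the line of $\fh$ orthogonal to the graph of $\tau$ to be negative definite, which is an upper bound on $\eta(A)$. In both cases $\fh$ is non-degenerate, $\ind\fh=\ind\ff+1$ and $\ind\fg=\ind\ff+3$. Thus the new pair has index two.
\end{description}

\subsection{Isotropic ideals}

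Let $J\subset\fg$ be an isotropic subspace such that $J^\perp$ is a subalgebra, for instance an isotropic ideal. Then $J$ is an ideal of $J^\perp$. The \emph{reduction} of $(\fg,\fh)$ by $J$ is the pair formed by $J^\perp/J$ and the image of $\fh\cap J^\perp$. The orthogonal complement of that image is the image of $\fm\cap J^\perp$.

Now let $(\fg,\fh)$ be effective of index $\nu$, and let $\fii$ be an isotropic ideal. Then $[\fii,\fii^\perp]=0$, and $\fii$ is the coadjoint module of $\fl=\fg/\fii^\perp$. For a subspace $\fu\subset\fl$ we denote its annihilator by $\fu^0\subset\fii$, so that $(\fu^0)^\perp$ is the preimage of $\fu$. Let $\bar\fh$ and $\bar\fm$ be the images of $\fh$ and $\fm$ in $\fl$. We have
\[
L:=\fii\cap\fm=\bar\fh^0,\qquad \fii\cap\fh=\bar\fm^0,\qquad d:=\dim L\leq\nu .
\]
On $\fii$ there is the $\fh$-invariant symmetric form
\[
\beta(x,y)=\langle x_\fm,y_\fm\rangle=-\langle x_\fh,y_\fh\rangle=-\langle x_\fh,y\rangle .
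\]
The projection $\fii_\fh$ of $\fii$ to $\fh$ is an ideal of $\fh$, whose orthogonal complement in $\fh$ is $\fh\cap\fii^\perp$. The last expression for $\beta$ shows that
\begin{equation}\label{ih}
\fii_\fh\to\fl\ \text{ has image }(\ker\beta)^0\text{ and kernel }(\ker\beta)_\fh .
\end{equation}

\begin{lemma}\label{count}
We have $\dim(\fii\cap\fh)\leq d(d-1)/2$.
\end{lemma}

\begin{proof}
The space $\bar\fh\cap\bar\fm$ has codimension $d$ in $\bar\fm$, and its bracket with $\bar\fm$ lies in $\bar\fm$. Since $\fl=\bar\fm+[\bar\fm,\bar\fm]$, the bracket induces a surjection from $\Lambda^2(\bar\fm/\bar\fh\cap\bar\fm)$ onto $\fl/\bar\fm=(\fii\cap\fh)^*$.
\end{proof}

\begin{lemma}\label{recognize}
\emph{(a)} Let $(\fg,\fh)$ be effective and let $\fj$ be an isotropic ideal with $\fj\cap\fm=0$. If $\fh=\fk\oplus(\fh\cap\fj^\perp)$ for a reductive ideal $\fk$ of $\fh$, then $(\fg,\fh)$ is a twist of its reduction by $\fj$.

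\emph{(b)} Let $(\fg,\fh)$ be effective and let $\beta$ be positive definite on an isotropic ideal $\fj$. Then $(\fg,\fh)$ is a positive twist of its reduction by $\fj$, and this reduction is effective.

\emph{(c)} Let $(\fg,\fh)$ be any pair and let $p\neq0$ be a central null vector. If $p\in\fh^\perp$ and $p\notin\fh$, the pair is a wave extension of its reduction by $\R p$. If $p\in\fh$ and $\fh$ is non-degenerate, it is an enlargement of that reduction.
\end{lemma}

\begin{proof}
(a) We have $\fh+\fj^\perp=\fg$, so (\ref{MR}) applies to $\fk$. By Lemma \ref{count}, $\fj\cap\fh=0$. Hence $\fh\cap\fj^\perp$ is the graph of a map $\tau\colon\ff\to\fk^*$. This graph is a subalgebra commuting with $\fk$, which gives the conditions on $\rho$ and $\tau$.

(b) Clearly $\fj\cap\fm=0$. The ideal $\fk=\fj_\fh$ is negative definite, with orthogonal complement $\fh\cap\fj^\perp$. Thus (a) applies with $\tau=0$. An ideal of $\fb$ contained in $\ff$ is annihilated by $\rho$ and $\mu$. It is therefore an ideal of $\fg$ inside $\fh$, and it vanishes.

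(c) Choose a null vector $q$ with $\langle p,q\rangle=1$, lying in $\fh^\perp$ in the first case and in $\fh$ in the second. Apply (\ref{MR}) with $\fk=\R q$.
\end{proof}

We call $\fii$ \emph{admissible} if $\fii^\perp/\fii$ is a completely reducible $\fg$-module. A maximal isotropic ideal is admissible: in that case $\fii^\perp/\fii$ has no non-zero isotropic submodule, so all its submodules are non-degenerate.

If $\fii$ is admissible, then $\fii^\perp/\fii$ is reductive. Let $\fn$ be the radical of $\fii^\perp$ and $\fs$ a Levi subalgebra. Then $\fs$ acts trivially on $\fn/\fii$ and on $\fii$, hence on $\fn$. Thus $\fs$ is a characteristic ideal of $\fii^\perp$, and so a semisimple ideal of $\fg$. We obtain orthogonal sums of ideals
\begin{equation}\label{split}
\fg=\fs\oplus\fg',\qquad \fii^\perp=\fs\oplus\fn,
\end{equation}
where $\fn\subset\fg'$, and $V=\fn/\fii$ is abelian and a completely reducible $\fl$-module.

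\begin{lemma}\label{shrink}
Let $\fii$ be admissible and let $\ft\subset\fl$ be a subspace acting trivially on $V$. Suppose that $\ft$ is the image of a subspace $\tilde\ft\subset\fg$ with $[\tilde\ft,\tilde\ft]\subset\ft^0$. Then $(\ft^0)^\perp/\ft^0$ is a reductive Lie algebra.
\end{lemma}

\begin{proof}
Let $\ft'$ be the projection of $\tilde\ft$ to $\fg'$ and put $P=\ft'+\fn$. Then $(\ft^0)^\perp=\fs\oplus P$. We have $[\ft',\ft']\subset\ft^0\perp P$ and $[P,\fn]\subset\fii\perp\fn$. So the $3$-form $\langle[x,y],z\rangle$ vanishes on $P$, which means that $[P,P]\subset\ft^0$.
\end{proof}

\begin{lemma}\label{hull}
Let $\ff$ be a subalgebra of a semisimple metric Lie algebra $\fs$ with $\nu(\ff^\perp)\leq2$. Then $[\ff,\rad\ff]$ has dimension at most two and contains no non-zero element centralized by $\ff$.
\end{lemma}

\begin{proof}
The algebraic hull of $\ff$ is $\fr\ltimes\fu$, where $\fr$ acts completely reducibly on $\fs$ and $\fu$ is an ideal of nilpotent elements. The metric has the form $\operatorname{tr}(C\ad x\ad y)$, with $C$ commuting with $\ad\fs$. The filtration of $\fs$ by the spaces $(\ad\fu)^k\fs$ is preserved by $C$ and by the hull, and is lowered by $\fu$. Hence $\fu$ is an isotropic subspace of $\ff^\perp$. So $\dim\fu\leq2$, and $\fu$ is abelian. It follows that $[\ff,\rad\ff]\subset[\fr,\fu]$. This space has no non-zero $\fr$-fixed vector, and a vector fixed by $\ff$ is fixed by its hull.
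\end{proof}

\section{Classification theorems}

By a \emph{Riemannian base} we mean a pair $(\fa,\ff)$ with $\fa$ reductive and $\ff^\perp$ positive definite, or an enlargement of such a pair.

\begin{theorem}\label{main}
Let $M$ be a simply connected naturally reductive pseudo-Riemannian space of index at most two and of any dimension. Then $M=G/H$, where $(\fg,\fh)$ is one of the following pairs.
\begin{enumerate}
\item A twist of a pair $(\fa,\ff)$, with $\fa$ and $\ff$ reductive and $\nu(\ff^\perp)\leq2$.
\item A twist of a wave extension of a pair $(\fa,\ff)$, with $\fa$ and $\ff$ reductive and $\nu(\ff^\perp)\leq1$.
\item A positive twist of a pair obtained from a Riemannian base by two wave extensions.
\item A positive twist of a cotangent extension of a Riemannian base.
\end{enumerate}
More precisely, every effective pair of index at most two is in this list.

Conversely, each of these pairs with $\fh$ non-degenerate and $H$ closed defines a simply connected naturally reductive space. In types 3 and 4, $\fh$ is always non-degenerate and the index is two. The index is $\ind\fa+\dim\fk-\ind\fh$ in type 1, and one more than this in type 2.
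\end{theorem}

The initial data $(\fa,\ff)$ are described factor by factor. Write $\fa=\fz\oplus\bigoplus_j\fs_j$, with $\fz$ the centre and $\fs_j$ simple. The skew derivations of $\fa$ form the algebra $\so(\fz)\oplus\bigoplus_j\ad\fs_j$. Let $\ff_j$ be the projection of $\ff$ to $\fs_j$. Then $\sum_j\nu(\ff_j^\perp\cap\fs_j)\leq\nu(\ff^\perp)$, so all but at most two of the pairs $(\fs_j,\ff_j)$ are Riemannian. As in the Riemannian case, a reductive $\ff$ is recovered by grouping isomorphic simple ideals of the $\ff_j$ into diagonals and choosing a subspace of the centre of $\fz\oplus\bigoplus_j\ff_j$. The factors are restricted as follows.

\begin{proposition}\label{simple}
Let $\fs$ be a simple metric Lie algebra and let $\ff\neq\fs$ be a reductive subalgebra with $\nu(\ff^\perp)\leq2$. Then one of the following holds.
\begin{enumerate}
\item[a)] The metric is positive definite, or $\fs$ is $\su(2)$, $\fsl(2,\R)$ or $\fsl(2,\C)$.
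\item[b)] $\ff$ has codimension at most two in a maximal compact subalgebra of $\fs$.
\item[c)] $\ff\subset\fe$, the algebraic hull of $\ff$ contains an ideal of $\fe$ which is not compactly embedded, and $(\fs,\fe)$ is one of
\[
\begin{array}{ll}
(\so(p+1,q),\so(p,q)), & \min(p,q)\in\{1,2\},\\
(\so(p+2,q),\so(2)\oplus\so(p,q)),\quad(\su(p+1,q),\fu(p,q)), & \min(p,q)=1,\\
(\fsl(3,\R),\so(1,2)),\quad(\su(1,2),\so(1,2)),&\\
(\fsl(3,\R),\mathfrak{gl}(2,\R)),\quad(\fg_{2(2)},\su(1,2)).&
\end{array}
\]
\end{enumerate}
\end{proposition}

For arbitrary signature we have the following result.

\begin{theorem}\label{general}
There is an absolute constant $C$ with the following property. Every effective pair of index $\nu$ is a positive twist of an effective pair $(\fb,\ff)$ of index $\nu$, where $\fb$ has an isotropic ideal $\fii$ with $\dim\fii\leq C\nu^2$ and $\fii^\perp/\fii$ reductive. The order $\nu^2$ cannot be lowered.
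\end{theorem}

In low dimensions the isomorphism classes can be given exactly.

\begin{theorem}\label{five}
Fix a signature. The isomorphism classes of effective pairs of dimension five are in bijection with the isometry classes of couples $(S,\pm\omega)$, where $S$ is a simply connected symmetric space of that signature and $\omega$ is a parallel $2$-form on $S$. In dimension four the same holds with a parallel vector field in place of $\pm\omega$.
\end{theorem}

The bijection is given by (\ref{bijection}) below. Up to the sign of the metric, $S$ has index at most two, so it is a product of spaces from the known lists \cite{Be}, \cite{CW}, \cite{KO}.

\begin{remark}
The first families in \cite[Theorems 9 and 10]{BCR} are of type 1 with $\fk=0$. The second families are of type 2 with $\fk=0$ and $\fa$ abelian. The proof of Theorem \ref{main} shows that types 1 and 2 suffice in index one, and type 1 in index zero, which gives other forms of the descriptions in \cite{EG} and \cite{St}. We do not claim that different data in Theorem \ref{main} give different pairs. Note also that one metric may come from several effective pairs.
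\end{remark}

\section{Proof of Theorem \ref{main}}

The converse was observed in Section 2. Let $(\fg,\fh)$ be effective of index at most two. We distinguish two cases.

\subsection{Case a) No isotropic ideal meets $\fm$ in a plane}

By Lemma \ref{count},
\begin{equation}\label{nomeet}
\text{every isotropic ideal of $\fg$ has zero intersection with $\fh$.}
\end{equation}
In particular, isotropic ideals project injectively to $\fm$.

\begin{lemma}\label{central}
There is an admissible ideal $\fii$ such that $L=\fii\cap\fm$ is central in $\fg$.
\end{lemma}

\begin{proof}
Take a maximal isotropic ideal $\fii$ and suppose that $L$ is not central. Then $\bar\fh$ is a hyperplane of $\fl$ which is not an ideal. So some $A\in\rad\bar\fh$ acts on $\fl/\bar\fh$ as the identity.

We claim that the eigenvalues of $A$ on $\bar\fh$ have zero real part. The space $\bar\fh^*=\fii/L$, with the form $\beta$, embeds isometrically in $(\fm\cap L^\perp)/L$. Hence it contains no isotropic plane. Suppose that $A$ has an eigenvalue on $\bar\fh^*$ with non-zero real part. The sum of the generalized eigenspaces with real part of that sign is isotropic, so it is a line $\R\xi$. The eigenvalue is thus real and simple.

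Since $A$ commutes with $\bar\fh$ on each composition factor of $\bar\fh^*$, the factor carrying this eigenvalue is a line. It defines a character $\chi\in\bar\fh^*$ with $\chi(A)\neq0$. As $\chi$ is an invariant vector, $\beta(\chi,\xi)=0$, and the element $\beta(\chi,\cdot)$ of $\bar\fh$ is central. A central element acts trivially on $\bar\fh^*$, so $\chi$ vanishes on it; that is, $\beta(\chi,\chi)=0$. Then $\chi$ and $\xi$ span an isotropic plane, and this contradiction proves the claim.

It follows that $\fl=\bar\fh\oplus\R X$, where $\R X$ is the part of $\fl$ on which the eigenvalues of $A$ have real part $1$. Hence $\R X$ is an ideal, and $A\in\rad\fl$. Therefore $A$ commutes with $\fl$ on $V$. Its eigenvalues on $V$ have zero real part, because $V$ has no non-zero isotropic submodule.

Lift $A$ to $\fg'$ and grade $\fg'$ by the real parts of the eigenvalues. We get $\fg'=\fg'_{-1}\oplus\fg'_0\oplus\fg'_1$, with $\fg'_{-1}=L$ and $\dim\fg'_1=1$. Consider the ideal $\fii'=(\R X)^0=\fii\cap\fg'_0$. We have
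\[
(\fii'^\perp\cap\fg')/\fii'=\fg'_{-1}\oplus(\fn\cap\fg'_0)/\fii'\oplus\fg'_1 .
\]
The two lines are submodules, since $[\fg'_1,\fg'_{-1}]\subset\fii'$. The middle term is their orthogonal complement and is isomorphic to $V$. So $\fii'$ is admissible, and $\fii'\cap\fm=0$.
\end{proof}

Fix $\fii$ as in Lemma \ref{central}. Then $\bar\fh$ is an ideal of $\fl$ of codimension $d\leq1$.

\begin{lemma}
The algebra $\fh$ is reductive.
\end{lemma}

\begin{proof}
Otherwise there is a minimal ideal $\fc$ of $\fh$ inside $[\fh,\rad\fh]$. It is isotropic, for otherwise it would be an abelian direct summand of $\fh$ contained in $[\fh,\fh]$.

The projection of $\fh$ to $\fs$ in (\ref{split}) has orthogonal complement $\fm\cap\fs$. By Lemma \ref{hull} and (\ref{minimal}), the projection of $\fc$ to $\fs$ is zero. Since $\bar\fh$ is an ideal, $V$ is a completely reducible $\fh$-module, so $\fc$ acts trivially on $V$. Therefore
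\[
[\fc,\fii^\perp]\subset\fii,\qquad [\fc,\fh\cap\fii^\perp]\subset\fii\cap\fh=0 .
\]
If $\fc=[\fh,\fc]$, the second relation gives $\fc\perp\fh\cap\fii^\perp$, that is, $\fc\subset\fii_\fh$. The preimage of $\fc$ in $\fii$ then projects onto an isotropic subspace of $\fm$ of dimension at least three, which is impossible.

So $\fc$ is a central line of $\fh$. Then $[\fc,\fii^\perp]\perp\fh$, whence $[\fc,\fii^\perp]\subset L$. Since $L^\perp=\fh+\fii^\perp$, the image of $\fc$ lies in the centre of $L^\perp/L$. It also lies in the derived algebra. In a metric Lie algebra, the intersection of the centre with the derived algebra is isotropic and is preserved by all derivations. Its preimage in $L^\perp$ is thus an isotropic ideal of $\fg$ containing $\fc$. This contradicts (\ref{nomeet}).
\end{proof}

Every ideal of $\fh$ is now reductive and has a complementary ideal. If $d=0$, Lemma \ref{recognize}(a) with $\fj=\fii$ shows that the pair is of type 1.

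Let $d=1$ and $L=\R p$. The ideal $\ft=[\fl,\rad\fl]$ is a nilpotent ideal of the reductive algebra $\bar\fh$. It is therefore the image of a central subspace of $\fh$. By Lemma \ref{shrink}, $\fa=(\ft^0)^\perp/\ft^0$ is reductive.

Since $\fl/\ft$ is reductive, there is an ideal $\fq$ of $\fl$ with $\fq+\bar\fh=\fl$ and $\fq\cap\bar\fh=\ft$. The ideal $\fj=\fq^0$ satisfies $\fj\cap\fm=0$ and $\fj+L=\ft^0$. By Lemma \ref{recognize}(a), $(\fg,\fh)$ is a twist of its reduction $(\fb,\ff)$ by $\fj$, and $\ff\cong\fh\cap\fj^\perp$ is reductive. The class of $p$ in $\fb$ is central, null and orthogonal to $\ff$. It does not lie in $\ff$, because $\fii\cap\fh=0$. By Lemma \ref{recognize}(c), $(\fb,\ff)$ is a wave extension of $(\fa,\ff)$, and we obtain type 2.

In both types, the bound on $\nu(\ff^\perp)$ follows from the description of the orthogonal complement in a reduction.

\subsection{Case b) Some isotropic ideal meets $\fm$ in a plane}

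Choose a maximal isotropic ideal $\fii$ with $d=2$. By Lemma \ref{count}, $\fii\cap\fh=\R\zeta$, where possibly $\zeta=0$. By (\ref{minimal}), $\zeta$ is central in $\fh$, so it commutes with $\fh+\fii^\perp$.

The projection of $\fii$ to $\fm$ lies in $\fm\cap L^\perp$, which is positive semidefinite with null space $L$. Hence $\beta\geq0$ and $\ker\beta=L+\R\zeta$. Consequently
\[
\fk=(L+\R\zeta)^0=\bar\fh\cap\ker\zeta
\]
is an ideal of $\bar\fh$ of codimension at most one, with an $\bar\fh$-invariant positive definite product. Write $\fk=\fk_s\oplus\ft$, with $\fk_s$ compact semisimple and $\ft$ abelian.

The algebra $\fk_s$ has no non-trivial real representation of dimension at most two. So it acts trivially on $\fl/\bar\fh$, $\bar\fh/\fk$ and $\ft$, and hence on $\fl/\fk_s$. We get sums of ideals
\[
\fl=\fk_s\oplus\fl',\qquad \bar\fh=\fk_s\oplus\fh' .
\]
The algebra $\fh'$ has codimension two in $\fl'$. It is solvable and unimodular, because it acts by skew maps on its abelian ideal $\ft$, which has codimension at most one.

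Let $Z=[\fl,\fl]^0$ be the space of characters of $\fl$. Choose a complement $Z_1$ of $Z\cap\ker\beta$ in $Z$, and put
\[
\fj=(\fl')^0\oplus Z_1,\qquad \tilde\fl=\{x\in\fl': Z_1(x)=0\}.
\]
Then $\fj=\tilde\fl^{\,0}$ is an ideal of $\fg$. Since $\ker\beta$ and $Z$ both annihilate $\fk_s$, we have $\fj\cap\ker\beta=0$. By Lemma \ref{recognize}(b), $(\fg,\fh)$ is a positive twist of its reduction $(\fb,\ff)$ by $\fj$.

The isotropic ideal $\fii/\fj$ of $\fb$ is dual to $\tilde\fl$. The image of $\ff$ in $\tilde\fl$ is $\bar\fh\cap\tilde\fl$, which has codimension two. All characters of $\fl$ vanish on $\fk\cap\tilde\fl$, so
\begin{equation}\label{inder}
\fk\cap\tilde\fl\subset\ft\cap[\fl,\fl].
\end{equation}

\begin{lemma}\label{base}
Let $\fu=\bar\fh\cap\tilde\fl\cap\rad\fl$ and $J=\fu^0$. The reduction $(\fg_0,\ff_0)$ of $(\fg,\fh)$ by $J$ is a Riemannian base.
\end{lemma}

\begin{proof}
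Since $L\subset J$, the complement $\ff_0^\perp=(\fm\cap J^\perp)/L$ is positive definite. Put $\ft_0=\fu\cap\fk$, so that $\ft_0^0=J+\R\zeta$. By (\ref{inder}), $\ft_0$ is abelian and lies in $[\fl,\rad\fl]$. In particular it acts trivially on $V$. By (\ref{ih}), it lifts to a subspace of $\fii_\fh$ whose brackets lie in $\R\zeta$. Lemma \ref{shrink} shows that the reduction by $J+\R\zeta$ has a reductive Lie algebra.

If $\zeta\in J$, we are done. Otherwise $\zeta$ defines a central null vector of $\fg_0$ lying in $\ff_0$. By Lemma \ref{recognize}(c), $(\fg_0,\ff_0)$ is then an enlargement of the reduction by $J+\R\zeta$.
\end{proof}

It remains to recover $(\fb,\ff)$ from $(\fg_0,\ff_0)$.

\subsubsection{Case b1) $\fl'$ is solvable}

Here $\fu=\bar\fh\cap\tilde\fl$ and $J=\fj+L$. We claim that $\fu$ acts nilpotently on the plane $\tilde\fl/\fu=\fl/\bar\fh$. By Lie's theorem, the real and imaginary parts of the weights are restrictions of elements of $Z$. So the claim is clear if $Z$ vanishes on $\fu$.

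Otherwise $\zeta\neq0$, and $Z$ contains an element $\zeta+p$ with $p\in L$. By effectiveness, $\zeta$ is not central in $\fg$. This has two consequences. First, $p\neq0$, and $p$ is an $\fh$-invariant covector on $\fl/\bar\fh$. Second, $\zeta([\cdot,\cdot])$ is a non-zero $\fh$-invariant area form on $\fl/\bar\fh$. So $\fh$ acts on this plane by singular traceless maps, and the claim follows.

Next we show that $\fu+\fq\neq\tilde\fl$, where $\fq=[\tilde\fl,\tilde\fl]$. Suppose that equality holds. Then $\fu\cap\fq$ is a proper subalgebra of the nilpotent algebra $\fq$. Hence
\[
W=\fq/(\fu\cap\fq+[\fq,\fq])
\]
is a non-zero quotient of the $\fu$-module $\tilde\fl/\fu$. But $\fq=[\fu,\fu]+[\fu,\fq]+[\fq,\fq]$ gives $\fu\cdot W=W$, contrary to Engel's theorem.

Choose a hyperplane $\fl_1$ of $\tilde\fl$ containing $\fu+\fq$. It is an ideal of $\tilde\fl$. Moreover $\fu$ is an ideal of $\fl_1$, since it acts nilpotently on the line $\fl_1/\fu$. Take a basis $p_1,p_2$ of $L$ with $p_1(\fl_1)=0$. Then $p_1$ is central in $\fb$, and $p_2$ is central in the reduction of $\fb$ by $\R p_1$. Applying Lemma \ref{recognize}(c) twice, we see that $(\fb,\ff)$ arises from $(\fg_0,\ff_0)$ by two wave extensions. This is type 3.

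\subsubsection{Case b2) $\fl'$ is not solvable}

The image of $\fh'$ in $\fs_1=\fl'/\rad\fl'$ is solvable, unimodular and of codimension at most two. Its complexification lies in a Borel subalgebra. The inclusion is proper, since Borel subalgebras are not unimodular. Hence the Borel subalgebra has codimension one. It follows that $\fs_1$ is $\su(2)$ or $\fsl(2,\R)$ and that the image of $\fh'$ is a line $\R A$. Comparing codimensions, we get $\rad\fl'\subset\fh'$.

Since $\tilde\fl\supset[\fl',\fl']$, we have $\fu=\rad\tilde\fl$ and $\tilde\fl/\fu=\fs_1$. Thus $J/\fj$ is an isotropic ideal of $\fb$ dual to $\fs_1$. Levi's theorem and (\ref{MR}) give $\fb=D_B(\fs_1,\fg_0)$.

The subalgebra $\ff$ projects onto $\R A$, and its intersection with $\fg_0\oplus\fs_1^*$ projects onto $\ff_0$. The space $\fc=\ff\cap\fs_1^*$ is the image of $J\cap\R\zeta$, so it is $A$-invariant and of dimension at most one. If $\fc\neq0$, it does not vanish on $A$, because $\ff$ is non-degenerate. In that case $A$ is not nilpotent. Therefore
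\[
\ff=\R(A+w+\eta)\oplus\{u+\tau u:u\in\ff_0\}\oplus\fc
\]
for some $w$, $\eta$ and $\tau$. As $\ff$ is a subalgebra, $\rho(A)+\ad w$ preserves $\ff_0$ and (\ref{tau}) holds. The sign condition for $\fc=0$ holds because the index is two. This is type 4, and the proof is complete.

\section{Proof of Proposition \ref{simple}}

Assume that a) does not hold. Then $\fs$ is not compact, since a negative definite metric would force $\ff$ to have codimension at most two and $\fs=\su(2)$.

Suppose that a central element of $\ff$ has nilpotent part $N\neq0$. Then $\ff$ centralizes $N$, so $\ff^\perp\supset[N,\fs]$. Complete $N$ to an $\fsl_2$-triple, and let $\fs_+$ be the sum of the positive eigenspaces of its neutral element. The space $\fs_+$ is isotropic and lies in $[N,\fs]$, so $\dim\fs_+\leq2$. As $\fs_+$ is the nilradical of a parabolic subalgebra, the complexification of $\fs$ is of type $A_1$, $A_1\times A_1$ or $A_2$. The first two are excluded by assumption, and in type $A_2$ one always has $\dim\fs_+=3$.

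Hence the algebraic hull $\hat\ff$ is a proper subalgebra acting completely reducibly on $\fs$. By \cite{Mo}, it is stable under a Cartan involution, with decomposition $\fs=\fk\oplus\fp$.

\subsection{The case $\hat\ff\subset\fk$}

If the metric is a negative multiple of the Killing form, then $\dim\fp\leq2$ and $\fs=\fsl(2,\R)$, which is excluded. For every other metric $\ind\fs=\dim\fk$. Hence
\[
2\geq\nu(\ff^\perp)=\ind\fs-\ind\ff\geq\dim\fk-\dim\ff,
\]
and b) holds.

\subsection{The case $\hat\ff\not\subset\fk$}

Let $\ff_1$ be the ideal of $\hat\ff$ generated by $\hat\ff\cap\fp$, and let $\fe$ be the sum of $\ff_1$ and its centralizer. Then $\hat\ff\subset\fe\neq\fs$, and $\fe$ is stable under the Cartan involution. The space $W=\fe^\perp$ lies in $[\ff_1,\fs]$, so it has no non-zero $\ff_1$-fixed vector. The intersection $\fe\cap W$ is an ideal of the semisimple algebra $[\ff_1,\ff_1]$ of dimension at most two, hence zero.

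Thus $W$ is a faithful, completely reducible orthogonal $\fe$-module of index at most two. It has no non-zero definite submodule, since elements of $\fp$ are diagonalizable over $\R$. Write $W$ as an orthogonal sum of submodules, each irreducible or the sum of two isotropic irreducible ones. There are at most two summands.

We use two known results. The only irreducible subalgebra of $\so(1,k)$ is $\so(1,k)$ itself \cite{DO}. The proper irreducible subalgebras of $\so(2,k)$ are $\fu(1,p)$, $\su(1,p)$ and $\so(2)\oplus\so(1,p)$ for $k=2p$ (the last with $p>1$), and $\so(1,2)$ for $k=3$ \cite{DL}.

Suppose that $W=W_1\oplus W_2$. Both summands are Lorentzian, and $\fe$ acts on $W_i$ as $\so(W_i)$. If the $3$-form $\langle[x,y],z\rangle$ on $W$ had no mixed component, $W_1+[W_1,W_1]$ would be a proper ideal of $\fs$. So, up to order, there is a non-zero equivariant map $\so(W_1)\to W_2$. Then $\so(W_1)$ is simple and has an invariant Lorentzian metric. This forces $W_1\cong W_2\cong\R^{1,2}$, $\fe=\so(1,2)$ and $\dim\fs=9$, which is impossible.

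Hence $W$ is irreducible or has dimension two or four. If $W$ has no non-zero invariant $3$-form, then $(\fs,\fe)$ is a symmetric pair. Berger's list \cite{Be}, restricted to these isotropy representations, gives the symmetric pairs in c).

In dimension four there is no invariant $3$-form, because $\Lambda^3W\cong W$. Among the irreducible representations above, one exists only for $\dim W=3$ and for $\fe=\su(1,2)$. In the first case $\dim\fs=6$, so $\fs=\fsl(2,\C)$, which is excluded. In the second $\dim\fs=14$, so $\fs=\fg_{2(2)}$. This finishes the proof.

\section{Proof of Theorem \ref{general}}

We first record a consequence of Kempf's instability theorem. A similar use of that theorem to control the slice rank of a tensor appears in \cite{De}.

\begin{lemma}\label{kempf}
If a $3$-form $\Omega$ on a real vector space vanishes on a subspace of codimension $r$, then it vanishes on a subspace of codimension at most $9r$ which is invariant under the stabilizer of $\Omega$.
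\end{lemma}

\begin{proof}
Let $\Omega\neq0$. Consider the bases $(e^a)$ of the dual space, with rational weights $w_a$ such that $w_a+w_b+w_c\geq1$ whenever $\Omega_{abc}\neq0$. By \cite[Theorems 3.4 and 4.2]{Ke}, the minimum of $\sum w_a^2$ is attained, and the filtration by the spaces $\operatorname{span}\{e^a:w_a\geq t\}$ is the same for all minimizers. It is therefore invariant under the stabilizer.

By hypothesis, one possible choice has $r$ weights equal to $1$ and all others $0$. So a minimizer has at most $9r$ weights $\geq1/3$. The form $\Omega$ vanishes on the common kernel of the corresponding $e^a$.
\end{proof}

Let $(\fg,\fh)$ be effective of index $\nu$, let $\fii$ be a maximal isotropic ideal, and put $N=\nu(\nu+1)/2$. By Lemma \ref{count}, a subspace of $\fii$ on which $\beta\leq0$ has dimension at most $N$. Put $\fr=[\fl,\rad\fl]$. We shall find isotropic ideals
\[
\fj\subset\fr^0\subset\fii_1,\qquad \dim\fii_1/\fj=O(\nu^2),
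\]
such that $\beta$ is positive definite on $\fj$ and $\fii_1^\perp/\fii_1$ is reductive. The first assertion of the theorem then follows from Lemma \ref{recognize}(b).

\subsection{The ideal $\fii_1$}

By (\ref{split}), $(\fr^0)^\perp=\fs\oplus P$, where $P\subset\fg'$ is solvable, $P/\fn=\fr$ and $[P,\fn]\subset\fii$. Let $\Omega$ be the $3$-form $\langle[x,y],z\rangle$ on $P/\fr^0$.

Let $\fq$ be a maximal isotropic ideal of $\fii_\fh$. It contains the null space of $\fii_\fh$, and $\dim\fq\leq N$. As in \S2.3, $(\fii_\fh\cap\fq^\perp)/\fq$ is reductive. Let $\ft$ consist of the elements of $\fii_\fh\cap\fq^\perp$ whose image in $\fl$ lies in $\fr$. The kernel of $\fii_\fh\to\fl$ is an isotropic ideal of $\fh$, hence abelian. So $\ft$ is a solvable ideal of $\fii_\fh\cap\fq^\perp$, and $[\ft,\ft]\subset\fq$. By (\ref{ih}), the image of $\ft$ has codimension at most $2N$ in $\fr$.

Denote by $\ft'$ and $\fq'$ the projections to $\fg'$. The space
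\[
(\ft'\cap\fq'^\perp)+(\fn\cap\fq'^\perp)
\]
has codimension at most $4N$ in $P$. The form $\Omega$ vanishes on it, because $[\ft',\ft']\subset\fq'$ and $[P,\fn]\perp\fn$. By Lemma \ref{kempf}, $\Omega$ vanishes on a $\fg$-submodule $U\subset P/\fr^0$ of codimension at most $36N$.

Inside $P/\fr^0$, let $F$ be a maximal isotropic $\fg$-submodule of $U^\perp$. It contains $U\cap U^\perp$, and $F^\perp/F$ is the orthogonal sum of the ideals
\[
U/(U\cap U^\perp)\qquad\text{and}\qquad(F^\perp\cap U^\perp)/F .
\]
The first is abelian, as $\Omega$ vanishes on it. The second has no non-zero isotropic submodule, so it is reductive. We take for $\fii_1$ the preimage of $F$. Then $\fii_1^\perp/\fii_1$ is reductive and $\dim\fii_1/\fr^0\leq36N$.

\subsection{The ideal $\fj$}

Since $\fl/\fr$ is reductive, $\fr^0=Z\oplus\bigoplus_a\fs_a^*$, where $Z$ is central in $\fg$ and the $\fs_a$ are the simple ideals of $\fl/\fr$. We use the classical fact that a simple real Lie algebra with a proper subalgebra of codimension $k$ has dimension at most $k^2+2k$. The same bound holds if it has a metric of index $k\geq1$. Indeed, $k$ is then the codimension of a maximal compact subalgebra or of the solvable part of an Iwasawa decomposition.

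We discard summands $\fs_a^*$ in three steps.
\begin{itemize}
\item Discard those for which $\fh\to\fs_a$ is not onto. The codimensions of the images are the numbers $\dim(\fs_a^*\cap\fm)$, whose sum is at most $\nu$. The total dimension discarded is at most $\nu^2+2\nu$.
\item The remaining summands are irreducible $\fh$-modules. If $k\geq2$ of them are isomorphic, $\fh$ maps onto a diagonal in the sum of the corresponding $\fs_a$. The sum of these summands then meets $\fm$ in dimension $(k-1)\dim\fs_a$. Discard all such classes; their total dimension is at most $2\nu$.
\item The summands now left are $\beta$-orthogonal to each other and to $Z$. On each, $\beta$ is zero or a metric. Discard those on which it is not positive definite. Their total dimension is at most $N+\nu^2+2\nu$.
\end{itemize}
Let $\fj$ be the sum of the remaining summands and of a maximal $\beta$-positive subspace of $Z$, which has codimension at most $N$ in $Z$. Then $\beta$ is positive definite on $\fj$, and $\dim\fr^0/\fj=O(\nu^2)$.

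\subsection{Optimality}

For $\nu\geq4$ take $\fg=\so(\nu+1)\ltimes\so(\nu+1)^*$, with the dual pairing as metric, and $\fh=\so(\nu)\ltimes\so(\nu)^*$. This is an effective symmetric pair of index $\nu$. Its only non-zero isotropic ideal is $\so(\nu+1)^*$. That ideal meets $\fm$, so the pair is not a twist with $\fk\neq0$. As $\fg$ is not reductive, the ideal in the theorem must have dimension $\nu(\nu+1)/2$.

\section{Proof of Theorem \ref{five}}

For an effective pair and $X,Y,Z,U\in\fm$, put
\[
T_XY=[X,Y]_\fm,\qquad R_{XY}=\ad[X,Y]_\fh|_\fm,\qquad R(X,Y,Z,U)=\langle R_{XY}Z,U\rangle .
\]
Then $T$ is a $3$-form, $R\in S^2\Lambda^2\fm^*$, the operators $R_{XY}$ annihilate $T$ and $R$, and
\begin{equation}\label{bianchi}
\mathfrak{S}_{X,Y,Z}\,R(X,Y,Z,U)=-\sigma_T(X,Y,Z,U),\qquad
\sigma_T=\tfrac12\sum_i\varepsilon_i\,\iota_{e_i}T\wedge\iota_{e_i}T.
\end{equation}
Here $(e_i)$ is an orthonormal basis and $\varepsilon_i=\langle e_i,e_i\rangle$.

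Conversely, such tensors determine a unique effective pair by Nomizu's construction (see \cite{TV} and \cite[\S2]{EG}). The second Bianchi identity is automatic here. Indeed, by the pair symmetry of $R$, the sum $\mathfrak{S}_{X,Y,Z}R(T_XY,Z,U,U')$ equals $\pm(R_{UU'}\cdot T)(X,Y,Z)$, which is zero.

Let $\dim\fm=5$. Fix an orientation, write $T=*\omega$, and put $\varepsilon=\varepsilon_1\cdots\varepsilon_5$. For $\omega=ae^{12}+be^{34}$ we have
\[
T=(a\varepsilon_1\varepsilon_2e^{34}+b\varepsilon_3\varepsilon_4e^{12})\wedge e^5,
\qquad
\sigma_T=\varepsilon ab\,e^{1234}=\tfrac{\varepsilon}{2}\,\omega\wedge\omega .
\]
These forms $\omega$ fill a Cartan subalgebra of $\so(\fm)$, whose conjugates are Zariski dense. So $\sigma_T=\frac\varepsilon2\omega\wedge\omega$ for every $\omega$. Define $R^S$ by
\begin{equation}\label{bijection}
T=*\omega,\qquad R=R^S-\varepsilon\,\omega\otimes\omega .
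\end{equation}
The cyclic sum of $\omega\otimes\omega$ is $\frac12\omega\wedge\omega$. Hence (\ref{bianchi}) says exactly that $R^S$ satisfies the first Bianchi identity.

Let $K$ be the skew endomorphism corresponding to $\omega$, so that $R_{XY}$ and $R^S_{XY}$ differ by a multiple of $K$. The operators $R_{XY}$ annihilate $T$ if and only if they commute with $K$, that is, if and only if the $R^S_{XY}$ do. In that case $R$ and $R^S$ lie in the symmetric square of the centralizer of $K$, so $K$ annihilates both. Then the $R_{XY}$ annihilate $R$ if and only if the $R^S_{XY}$ annihilate $R^S$.

Thus $(T,R)$ comes from an effective pair exactly when $-R^S$ is the curvature of a simply connected symmetric space $S$ and $\omega$ is invariant under its holonomy. An isomorphism of pairs preserves $R^S$ and $\pm\omega$. Conversely, a linear isometry $\phi$ preserving $R^S$ and $\pm\omega$ preserves $R$ and $\pm T$. Then $\phi$ or $-\phi$ gives an isomorphism of pairs.

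In dimension four, $T=*v$ is decomposable, so $\sigma_T=0$. The same argument applies with $R=R^S$. The sign of $v$ is immaterial, since the geodesic symmetry of $S$ reverses it.

\section{Study of the new manifolds}

We finish with a family of type 4. Give $\su(2)$ an invariant positive definite product, with duality $x\mapsto x^\flat$, and fix a unit vector $A$. Let $V$ be a Euclidean $\su(2)$-module on which $A$ is invertible, for example $V=\mathbb{H}^r$ with $r\geq0$. Regard $V$ as an abelian metric Lie algebra, and put
\[
\fg=D_0(\su(2),V),\qquad \fh=\R(A-A^\flat).
\]
This is a cotangent extension of $(V,0)$. The subgroup $H=\{\exp(tA)\exp(-tA^\flat)\}$ is closed in $G$.

\begin{proposition}
The space $G/H$ has signature $(2,3+\dim V)$, and its Levi-Civita holonomy algebra is $\so(2,3+\dim V)$. It is indecomposable and not locally symmetric. The pair $(\fg,\fh)$ is not of type 1, 2 or 3.
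\end{proposition}

\begin{proof}
Let $\Pi\subset\su(2)$ be the plane orthogonal to $A$, and put $L=\Pi^\flat$ and $\xi=A+A^\flat$. Then $\fm=\R\xi\oplus W$ with $W=\Pi\oplus V\oplus L$, which gives the signature.

The vector $\xi$ commutes with $\fh$, so the derivation $K=\ad\xi$ preserves $\fh$ and $\fm$. For $X\in\Pi$ and $v\in V$,
\[
KX=[A,X]+[A,X]^\flat,\qquad KX^\flat=[A,X]^\flat,\qquad Kv=\rho(A)v .
\]
Thus $K$ is invertible on $W$, and $K^2|_W$ is not a scalar. On $\fm$ we have $T_\xi=K$, $R_{\xi Y}=0$ and $[K,T_Y]=T_{KY}$. The Levi-Civita curvature therefore satisfies
\[
R^g(\xi,Y)=\tfrac14[T_\xi,T_Y]-\tfrac12T_{KY}=-\tfrac14T_{KY}.
\]
So the holonomy algebra $\mathfrak{hol}$ contains $T_Y$ for all $Y\in W$.

For $0\neq p\in L$, the operator $T_p$ is a non-zero multiple of $\xi\wedge Kp$. Hence $\xi\wedge L\subset\mathfrak{hol}$. For $Y\in W$ we have $T_Y\xi=-KY$ and $T_Yp\in\R\xi$, so $[T_Y,\xi\wedge p]=-KY\wedge p$. It follows that $\fm\wedge p\subset\mathfrak{hol}$.

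The vectors $x$ with $\fm\wedge x\subset\mathfrak{hol}$ form a $\mathfrak{hol}$-invariant subspace, and $T_Yp\neq0$ for some $Y\in W$. Therefore $\fm\wedge\xi\subset\mathfrak{hol}$, and these operators generate $\so(\fm)$. In particular $G/H$ is indecomposable. If it were locally symmetric, it would have constant curvature. This is not the case, since $R^g(\xi,Y)\xi=\frac14K^2Y$.

Finally, $\fg$ is perfect and $\dim\fh=1$, so the pair is not a twist with $\fk\neq0$. Moreover $\fg$ is not reductive, and a wave extension is never perfect. This excludes types 1, 2 and 3.
\end{proof}

\end{document}
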